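# Critical field of the classical transverse Ising spin glass with short-range interaction beyond the Bethe–Peierls approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical $\pm J$ Ising spin glass in a transverse field $\Gamma$ is studied rigorously on the $d$-dimensional hypercubic lattice. As $d\to\infty$, the Bethe–Peierls field $\Gamma_B=2\sqrt{2d-1}\,J$ is proved to be the threshold for the freezing of a finite fraction of the spins. For any fixed ratio $\Gamma/\Gamma_B>1$, the zero-temperature order parameter is at most $\exp(-d^{2-o(1)})$, where the power 2 cannot be improved, and the Gibbs state is unique down to temperatures $\exp[-\exp(d^{1-o(1)})]$. In each fixed dimension $d\ge2$, however, the exact zero-temperature critical field is $2dJ$. We obtain the essential singularity of the order parameter there with its exact constant, the susceptibility above it, and a doubly exponential bound on the phase boundary below it.

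---

How much of the mean-field picture of spin glasses survives with short-range interactions is a long-standing question. For Ising spins, the free energy is now known to approach its mean-field value as $d\to\infty$ (see [1] and references therein). This does not locate the paramagnetic phase. Rare unfrustrated regions produce Lifshitz tails in the spectrum of the exchange matrix [2,3], and such regions can smear a zero-temperature transition and leave a doubly exponential tail in the phase boundary [4].

Walasek, Lukierska-Walasek, De Cesare and Rabuffo [5] treated the classical transverse Ising spin glass in the Bethe–Peierls approximation (BPA). They derived the critical field and susceptibility at $T=0$ for every $d$, and computed the phase diagram numerically. The error of the approximation was not controlled, and fields below the critical one were left open. The closest rigorous high-field result we know concerns the quantum model. Manai and Warzel [6] exclude replica order at all temperatures when the field exceeds the spectral diameter of the exchange matrix, which on the lattice is $4dJ$.

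Here we determine the true critical field of the model of [5] and show in what sense the BPA value is correct. There are two main ingredients. The first is a coupling inequality that retains the signs of the bonds and holds at every temperature. The second is a count of closed lattice walks of length almost $d^2$.

Set $J=1$, $z=2d$, $S_i^z=s_i=\sin\theta_i$ and $S_i^x=c_i=\cos\theta_i$. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\Gamma\sum_i c_i ,\qquad \Gamma>0. \tag{1}$$

Each bond is counted once, the $J_{ij}=\pm1$ are independent and symmetric, and the a priori measure is uniform in $\theta_i$. From now on $J$ denotes the matrix $(J_{ij})$, $J_V$ its restriction to a set $V$, and $h=Js$ the local field. The zero-temperature results of [5] are

$$\Gamma_B=2\sqrt{z-1},\qquad \chi_B=\frac{2\big(\Gamma+\sqrt{\Gamma^2-\Gamma_B^2}\big)}{\big(\Gamma+\sqrt{\Gamma^2-\Gamma_B^2}\big)^2-4}. \tag{2}$$

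In a cube of $N$ sites with free boundaries, gauge symmetry removes the off-diagonal terms of the averaged susceptibility, so

$$T\chi=N^{-1}\sum_i[\langle s_i^2\rangle]_{\rm av}. \tag{3}$$

We write $\chi$ for any limit point as $N\to\infty$, and $q$ for any limit point of (3) as $N\to\infty$ and $T\to0$, in either order. Thus $q$ is the zero-temperature Edwards–Anderson parameter (the self-overlap), and also the Curie constant. Let $T_*$ be the infimum of the temperatures above which the Gibbs state on $\mathbb Z^d$ is almost surely unique and $[|\langle s_0s_x\rangle|]_{\rm av}$ decays exponentially. Any glass transition temperature is at most $T_*$. Finally, let $\rho$ be the density of states of $J$. We prove the following two statements.

**(I)** *Fix $\gamma>0$ and $0<\zeta<1$, put $\Gamma=\gamma\sqrt{z-1}$, and let $d$ be large enough. If $\gamma<2$, then $q\ge c(\gamma)>0$. If $\gamma>2$, then*

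$$q\le \exp(-d^{2-\zeta}),\qquad T_*\le\exp[-\exp(d^{1-\zeta})], \tag{4}$$

*and, as $d\to\infty$,*

$$\chi/\chi_B=1+o(1)+O(T/\Gamma)\quad\text{uniformly for } T\ge\exp(-d^{2-\zeta}). \tag{5}$$

*If $2<\gamma<\sqrt{2+\sqrt5}$, then also $q\ge e^{-C(\gamma)d^2}$, so that $\ln q=-d^{2+o(1)}$.*

**(II)** *Fix $d\ge2$. Then $q>0$ for $\Gamma<z$, while $q=0$ and $T_*=0$ for $\Gamma\ge z$. As $\delta=z-\Gamma\downarrow0$,*

$$\lim\delta^{d/2}\ln q=-C_d,\qquad \liminf\delta^{d/2}\ln\ln\frac1{T_*}\ge\frac{C_d}{d},\qquad C_d=(d-1)\,\omega_d\,j_d^{\,d}\ln2. \tag{6}$$

*Here $\omega_d$ is the volume of the unit ball and $j_d^2$ its lowest Dirichlet eigenvalue. For $\Gamma>z$,*

$$\lim_{T\to0}\chi=\int\frac{\rho(dx)}{\Gamma-x}>\chi_B. \tag{7}$$

We first bound $q$, $T_*$ and $\chi$ in terms of the spectral tails

$$\mathcal N(\lambda)=\rho([\lambda,\infty)),\qquad p(\lambda)=\sup_L\,(L+1)^{-d}\,{\rm Prob}(\|J_{V_L}\|\ge\lambda),$$

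where $V_L$ is a cube of side $L$. We then estimate these tails. The lattice is bipartite, so all spectra of $J$ are symmetric. Pack a large cube with copies of $V_L$ separated by single layers of sites. Eigenvalue interlacing then gives

$$p(\lambda)\le\mathcal N(\lambda). \tag{8}$$

We begin with a single spin. We claim that its equilibrium laws in two local fields $h,h'$ can be coupled so that, at every temperature,

$$\mathbb E(s-s')^2\le(h-h')^2/\Gamma^2. \tag{9}$$

Put $a=\beta\Gamma$, $b=\beta h$, $r=\sqrt{a^2+b^2}$ and $\psi=\theta-\arctan(b/a)$. The density of the spin is $\varrho\propto e^{r\cos\psi}$. Let $u(\psi)$ be the odd periodic solution of

$$(u\varrho)'=(\cos\psi-\langle\cos\psi\rangle)\varrho=\partial_r\varrho .$$

Then $\partial_b\varrho+\partial_\theta(v\varrho)=0$ with $v=a/r^2-bu/r$. Hence the flow $d\theta/db=v$ carries the law at one value of $b$ into the law at any other.

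To estimate $v$, note that $f=u\sqrt\varrho$ vanishes at $0$ and $\pi$ and satisfies

$$-f''+\Big(\frac{r^2}{4}\sin^2\psi+\frac r2\cos\psi\Big)f=\sqrt\varrho\,\sin\psi .$$

Expanding $\int_0^\pi[f'-(\cot\psi+\frac r6\sin\psi)f]^2\ge0$ gives

$$\int_0^\pi f'^2\ge\int_0^\pi\Big(1-\frac r2\cos\psi-\frac{r^2}{36}\sin^2\psi\Big)f^2 .$$

Multiplying the differential equation by $f$ and integrating, we therefore obtain

$$\langle u^2\rangle\le\Big\langle u\sin\psi-\frac{2r^2}{9}u^2\sin^2\psi\Big\rangle\le\frac9{8r^2}.$$

Since $u$ is odd, $\langle v^2\rangle\le(a^2+9b^2/8)/r^4\le a^{-2}$. Minkowski's inequality along the flow now proves (9).

Integration by parts also gives $\langle\sin^2\psi\rangle=\langle\cos\psi\rangle/r\le1/a$, whence

$$\langle s^2\rangle\le h^2/\Gamma^2+T/\Gamma. \tag{10}$$

This also holds in ground states, with $T=0$, since there $s=h/\sqrt{\Gamma^2+h^2}$.

Next take two Gibbs measures on a finite set $V$, with arbitrary boundary values of $s$ in $[-1,1]$. Zero values represent free boundaries. We allow an extra longitudinal field $u=(u_i)$ in the first measure. Put $\Delta=s-s'$, and choose a coupling that minimizes $\sum_{i\in V}\mathbb E\Delta_i^2$; one exists by compactness. Resampling spin $i$ in both copies according to (9) gives another coupling, so

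$$\Gamma^2\,\mathbb E\Delta_i^2\le\mathbb E[(J\Delta)_i+u_i]^2,\qquad i\in V. \tag{11}$$

This is a Euclidean Dobrushin inequality of the kind introduced by Marton [7]. Its use here rests on the sharp constant in (9).

Let $U^k$ be the set of sites within distance $k$ of a set $U$, in the maximum norm. Suppose that $u=0$, that the boundary values agree in $U^R\setminus V$, and that $\|J_{U^R}\|\le\lambda<\Gamma$. By (11), the sums $M_k=\sum_{i\in U^k}\mathbb E\Delta_i^2$ obey $\Gamma^2M_k\le\lambda^2M_{k+1}$ for $k<R$. Hence

$$M_1\le4|U^R|(\lambda/\Gamma)^{2R-2}. \tag{12}$$

We can now bound the order parameter. Apply the same iteration to (10), with $U$ a single site, and let $T\to0$. For all $\lambda<\Gamma$ and $R\ge1$ this gives

$$q\le(2R+2)^d\big[p(\lambda)+(\lambda/\Gamma)^{2R}\big]. \tag{13}$$

For a lower bound, introduce the ground-state energy gain $w(\Gamma)=-\Gamma-\lim N^{-1}[\min H]_{\rm av}$. Since $1-c\ge s^2/2$ and $\|J\|\le z$, we have $w(z)=0$ and $w\le zq/2$.

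Let $0<\kappa\le2\Gamma$, and suppose that $m$ eigenvalues of the coupling matrix of the cube are at least $\Gamma+\kappa$. Intersect the span of their eigenvectors with $[-1,1]^N$. An extreme point $f$ of this intersection has at least $m$ coordinates equal to $\pm1$. Take $s=tf$ with $t^2=\kappa/2\Gamma$, and $c_i\ge0$. Using $1-\sqrt{1-x}\le(x+x^2)/2$, we find

$$H+\Gamma N\le-\tfrac12(\kappa t^2-\Gamma t^4)|f|^2\le-m\kappa^2/8\Gamma .$$

Moreover, replacing each $c_i$ by $|c_i|$ and raising the field to $\Gamma'>\Gamma$ increases $H+\Gamma N$ by at most $(\Gamma'-\Gamma)\sum s_i^2$. Since $(\langle H\rangle-\min H)/N\to0$ as $T\to0$, uniformly in $N$, we conclude that

$$w(\Gamma)\ge\frac{\kappa^2}{8\Gamma}\,\mathcal N(\Gamma+2\kappa),\qquad q(\Gamma)\ge\frac{w(\Gamma)-w(\Gamma')}{\Gamma'-\Gamma}. \tag{14}$$

For the phase diagram we use a block version of disagreement percolation [8]. Put $P=(d+1)R$. For each colour $k=0,\dots,d$, the sites with no coordinate in $[kR,(k+1)R)$ modulo $P$ form an array of cubes of side $dR$. Each coordinate excludes only one colour, so the arrays cover $\mathbb Z^d$. Give each site its lowest available colour.

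A *cell* consists of the sites of one cube that carry that cube's colour, and its centre is the centre of the cube. Two cells are *adjacent* if their distance is at most $R$. Adjacent cells have different colours, and their centres are less than $P$ apart. A cell is *bad* if $J$ has norm at least $\lambda$ on its cube enlarged by $R$ on every side. This has probability at most $Wp(\lambda)$, where $W=((d+2)R+1)^d$.

Let $U\subset V$ be a good cell, and let two boundary conditions for $V$ agree in $U^R\setminus V$. Given the spins outside $U$, the two Hamiltonians on $U$ differ by at most $z\sum_{j\in U^1}|\Delta_j|$. By (12) and the Schwarz inequality, the two laws of the spins in $U$ differ in total variation by at most

$$\epsilon=2\beta zW(\lambda/\Gamma)^{R-1}. \tag{15}$$

Now let $\Lambda$ be a finite union of cells, with two arbitrary boundary conditions. We reveal the two configurations cell by cell, calling a revealed cell *discordant* if they differ in it. Exterior cells count as discordant from the start.

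While some unrevealed cell is adjacent to a discordant one, start from it and move to adjacent unrevealed cells of lower colour for as long as possible. Reveal the cell so reached, using a maximal coupling of its two conditional laws. When the procedure stops, the remaining region has equal boundary conditions, and we fill it identically in both copies. When a cell is revealed, its previously revealed neighbours in $\Lambda$ are exactly those of lower colour.

Call a discordant cell of $\Lambda$ a *seed* if none of those neighbours is discordant. By (15), a good cell not adjacent to the exterior becomes a seed with conditional probability at most $\epsilon$. Every discordant cell of $\Lambda$ is within $d$ adjacency steps of a seed. It is also within $d+1$ steps of a cell that became discordant earlier. A discordant cell is therefore joined to the exterior by a sequence of seeds whose successive centres are at most $(3d+1)P$ apart.

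Thin this sequence by always jumping to the successor of the last member within $2P$ of the current one. The remaining centres are pairwise more than $2P$ apart, so the events that these cells are bad are independent. Successive centres are at most $(3d+3)P$ apart, which leaves at most $K=(d+1)(6d+7)^d$ choices for each.

For fixed couplings, $m$ given interior cells are all seeds with probability at most $\prod(1_{\rm bad}+\epsilon)$, whatever the boundary conditions. Consider a cell at distance at least $(m+3)(3d+3)P$ from the exterior. The disorder average of the largest influence of the boundary on this cell is then at most $[K(Wp(\lambda)+\epsilon)]^m$. If the bracket is at most $1/2$, uniqueness and exponential decay follow. Thus, for $\lambda<\Gamma$,

$$4KWp(\lambda)\le1\quad\Longrightarrow\quad T_*\le8zKW(\lambda/\Gamma)^{R-1}. \tag{16}$$

We turn to the susceptibility. Let $V$ be a cube of side $L$ with free boundaries and $\|J_V\|<\lambda<\Gamma$. In this computation the implied constants depend only on $\lambda/\Gamma$. Summing (11) shows that a field $u$ induces a magnetization vector of length at most $|u|/(\Gamma-\lambda)$. Integration in the field gives

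$$\langle e^{\beta u\cdot s}\rangle\le\exp\frac{\beta|u|^2}{2(\Gamma-\lambda)} .$$

Consequently $\langle(u\cdot s)^{2k}\rangle=O((T|u|^2/\Gamma)^k)$ for $k=1,2$. Given $s$, the probability that $c_i<0$ is at most $e^{-2\beta\Gamma|c_i|}\le e^{-\beta\Gamma}+4s_i^4$. Since $1-|c_i|\le s_i^2$, it follows that $\langle(1-c_i)^2\rangle=O(T^2/\Gamma^2)$.

Integration by parts in $\theta_i$ yields

$$\langle(\Gamma s_i-h_i)s_j\rangle=T\delta_{ij}\langle c_i\rangle-\langle(1-c_i)h_is_j\rangle .$$

Multiply by the entries of $G=(\Gamma-J_V)^{-1}$ and sum over $i,j$. The rows of $J_V$ and $G$ have lengths at most $\lambda$ and $(\Gamma-\lambda)^{-1}$. Hölder's inequality therefore bounds each $\langle(1-c_i)h_i(Gs)_i\rangle$ by $O(T^2/\Gamma^2)$, and

$$\beta L^{-d}\sum_{i\in V}\langle s_i^2\rangle_V=L^{-d}\,{\rm tr}\,G+O(T/\Gamma^2).$$

Place $V$ inside the large system. At sites farther than $R$ from its complement, (12) shows that $\langle s_i^2\rangle$ differs from $\langle s_i^2\rangle_V$ by at most $4L^{d/2}(\lambda/\Gamma)^{R-1}$. The other sites form a fraction at most $2dR/L$ of $V$, and each has $\beta\langle s_i^2\rangle_V=O(1/\Gamma)$. Averaging over the disorder and the position of $V$ gives

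$$\chi=\big[1_{\|J_V\|<\lambda}\,L^{-d}\,{\rm tr}\,G\big]_{\rm av}+O\Big(\frac T{\Gamma^2}+\frac{dR}{L\Gamma}+\beta(L+1)^d\big[p(\lambda)+(\lambda/\Gamma)^{R-1}\big]\Big). \tag{17}$$

It remains to estimate the spectral tails, first for large $d$. The $m$th moment of $\rho$ counts the closed $m$-step walks from the origin that are *even*, meaning that they use every bond an even number of times. For fixed $m=2n$, double tours of trees contribute the $n$th Catalan number times $z^n(1+o(1))$, and all other walks contribute $O(z^{n-1})$. So $\rho$, rescaled by $\sqrt{z-1}$, tends to the semicircle law on $[-2,2]$.

Condition (16) needs far more than this. Even a tail $e^{-cd}$, the scale reached by the general bounds of [9], is too large, because $K$ grows like $e^{d\ln d}$. We prove that, for fixed $\gamma'>2$ and $0<\zeta<1$,

$$\mathcal N(\gamma'\sqrt{z-1})\le\exp(-d^{2-\zeta})\qquad\text{for large } d. \tag{18}$$

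Let $E_{2n}$ be the number of even closed walks of length $2n$ from the origin that are non-backtracking, that is, never reverse the preceding step. The essential estimate is

$$E_{2n}\le z^ne^{o(n)},\qquad n=\lfloor z^{2-\zeta}\rfloor. \tag{19}$$

Put $\eta=\zeta/8$ and $M=\lceil\log_2n\rceil$. We use two geometric facts. First, two distinct sites have at most two common neighbours. Second, any $m$ sites span at most $\frac m2\log_2m$ bonds. The latter follows by induction: a coordinate hyperplane dividing the set into $m_1$ and $m_2$ sites cuts at most $\min(m_1,m_2)$ of its bonds.

Let $\mathcal G$ be the graph traced by a walk counted in (19). It has $b\le n$ bonds, $v\le n$ sites, degrees $k_x$, and $g=b-v+1\ge1$ independent cycles. Every site except possibly the origin has $k_x\ge2$.

By the second fact, every subgraph has a site of degree at most $M$. Deleting such sites in turn orients the bonds with out-degrees at most $M$. By Schur's test, a subgraph of maximal degree $k$ then has adjacency norm at most $2\sqrt{Mk}$, as in [10].

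Call $x$ a *hub* if $k_x\ge z^{1-2\eta}$. The number of hubs is $n_h\le2nz^{2\eta-1}\le2z^{1-6\eta}$. For large $d$, the bonds joining two hubs or two non-hubs thus form a subgraph of maximal degree at most $z^{1-2\eta}$.

Let $A_\ell$ be the matrix counting non-backtracking $\ell$-step paths in $\mathcal G$. A three-step path either uses a bond of the subgraph just described, or passes from a hub through a non-hub to a different hub. The matrix counting such passages has norm at most $2n_h$, by the first fact. Hence, for large $d$,

$$\|A_3\|\le24M^{3/2}z^{3/2-\eta}+8n_h\sqrt{Mz}\le z^{3/2}/2 .$$

Since $A_{\ell+\ell'}\le A_\ell A_{\ell'}$ entrywise, the matrix $S=\sum_{\ell\ge0}z^{-\ell/2}A_\ell$ satisfies

$$\|S\|\le2(1+2\sqrt M+4M)\le14M. \tag{20}$$

Call the origin and the sites of degree at least three *nodes*. The graph consists of $m$ *chains* joining nodes, possibly a node to itself. From $\sum_x(k_x-2)=2g-2$ we see that there are at most $2g$ nodes and that $m\le3g-1$. For nodes $x,y$, let $Q_{xy}$ be the number of directed chains from $x$ to $y$ divided by $\sqrt{k_xk_y}$, and set the other entries to zero. This symmetric nonnegative matrix has norm one, since it fixes the vector $(\sqrt{k_x})$ on the nodes.

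The walk runs through whole chains, each at least twice. Mark its first two passages through every chain. The rest consists of $2m+1$ non-backtracking stretches, possibly empty, of total length $2n-2b$. The walk therefore contributes the weight $z^{b-n}\prod_{\rm nodes}k_x^{-k_x}$ to $[S(QS)^{2m}]_{00}$. By (20), the number of walks tracing $\mathcal G$ is at most

$$z^{n-b}(14M)^{6g}\prod_{\rm nodes}k_x^{k_x}. \tag{21}$$

To sum over $\mathcal G$, we choose a spanning tree adapted to the hubs. At every non-hub adjacent to a hub, keep one bond to a hub. These bonds form a forest, which we extend to a spanning tree rooted at the origin. Call the $g$ remaining bonds *chords*.

By the first fact, at most $2n_h^2$ chords touch a hub. By the second, at most $nMz^{-\eta}$ chords have both ends of degree at least $z^\eta$. Every other chord $xy$ has $k_xk_y\le z^{1-\eta}$. Thus

$$\prod_{\rm chords}k_xk_y\le z^{(1-\eta)g+2X},\qquad X=2n_h^2+nMz^{-\eta}=O(nMz^{-\eta}).$$

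If $x$ has $t_x$ children in the tree and meets $w_x$ chords, then $k_x^{k_x}\le e^{k_x}k_x!\le(2e)^{k_x}\,t_x!\,k_x^{w_x}$. As $\sum_{\rm nodes}k_x=2m\le6g$, we obtain

$$\prod_{\rm nodes}k_x^{k_x}\le(2e)^{6g}z^{(1-\eta)g+2X}\prod_xt_x!. \tag{22}$$

Summing $\prod t_x!$ over rooted lattice trees counts embedded plane trees. By Narayana's formula, there are at most $\binom nj^2$ plane trees with $v$ vertices and $j$ leaves, and each has at most $z^{v-1}$ embeddings. Every leaf meets a chord, so $j\le2g$. Given the tree, the second fact leaves at most $\binom{nM}g$ choices for the chords.

Put $y=(28eM)^6z^{-\eta}$, which is less than one for large $d$. Using $y^g\le y^{g/2}y^{j/4}$, we get from (21) and (22)

$$E_{2n}\le nz^{n+2X}\sum_g\sum_{j\le2g}y^g\binom{nM}g\binom nj^2\le nz^{n+2X}(1+y^{1/2})^{nM}(1+y^{1/8})^{2n}.$$

Since $X\ln z=o(n)$ and $My^{1/8}\to0$, this proves (19).

To deduce (18) we use the standard polynomials for non-backtracking walks [11]. The matrix of signed non-backtracking $m$-step paths is $F_m(J)$, where $F_1=x$, $F_2=x^2-z$ and $F_{m+1}=xF_m-(z-1)F_{m-1}$. Hence $E_{2n}=\int F_{2n}\,d\rho$. Explicitly,

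$$F_m(\Gamma_B\cosh t)=(z-1)^{m/2}\,\frac{\sinh(m+1)t-(z-1)^{-1}\sinh(m-1)t}{\sinh t}.$$

The even polynomial $(z-1)^{-n}F_{2n}$ is at least $-(4n+2)$ on $[-\Gamma_B,\Gamma_B]$. At $\pm\Gamma_B\cosh t$ with $t>0$, it is at least $e^{2nt}$. So (19) gives

$$\mathcal N(\Gamma_B\cosh t)\le e^{-2nt+o(n)} .$$

Using this with $\zeta/2$ in place of $\zeta$ proves (18).

The power 2 in (18) is optimal. Condition on all bonds within two lattice steps of the origin being positive, an event of probability at least $2^{-z^2}$. Let $f_0$ be the unit vector at the origin. Define $a_kf_{k+1}$ to be the restriction of $Jf_k$ to the sites at graph distance $k+1$, with $a_k\ge0$ and $|f_{k+1}|=1$. Direct counting gives $a_0^2=z$ and $a_1^2=2z-3$.

A site at distance $k$ has at most $k$ inward bonds. For $k\ge2$, the conditional mean of $a_k^2$ given the inner bonds is therefore at least $z-k$, while $a_k^2\le(k+1)z$ by the Schwarz inequality. For fixed $k$ and $\eta>0$ and large $d$, it follows that $a_k^2\ge(1-\eta)z$ with conditional probability at least $\eta/(2k+2)$.

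On the span of the $f_k$, the quadratic form of $J$ is tridiagonal with off-diagonal entries $a_k$. The infinite Jacobi matrix with entries $1,\sqrt2,1,1,\dots$ has the eigenvector

$$\big((1-\xi^2)/\sqrt2,\ \xi/\sqrt2,\ \xi^2,\ \xi^3,\dots\big),\qquad \xi^2=(\sqrt5-1)/2,$$

with eigenvalue $\xi+\xi^{-1}=\sqrt{2+\sqrt5}$. Truncating at a large fixed depth, taking $\eta$ small and using (8), we obtain

$$\mathcal N(\gamma'\sqrt{z-1})\ge e^{-Cd^2},\qquad \gamma'<\sqrt{2+\sqrt5}. \tag{23}$$

We can now prove (I). For $\gamma>2$, take $\lambda=(1+\gamma/2)\sqrt{z-1}$. By (8) and (18), $p(\lambda)\le\exp(-d^{2-\zeta/3})$. The choice $R=\lceil\exp(d^{1-\zeta/2})\rceil$ gives $\ln(KW)=O(d^{2-\zeta/2})$, so (13) and (16) yield (4).

In (17) take instead $R=d^3$ and $L=d^5$. The errors are then $o(1/\Gamma)+O(T/\Gamma^2)$ in the stated temperature range. The boundary of $V$ has a vanishing effect on each fixed rescaled moment, so the semicircle law applies to $J_V$. The main term, multiplied by $\sqrt{z-1}$, therefore tends to $(\gamma-\sqrt{\gamma^2-4})/2$. This is also the limit of $\chi_B\sqrt{z-1}$, which proves (5).

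The bound $q\ge e^{-Cd^2}$ follows from (23) and (14), with $\kappa=1$ and $\Gamma'=z$. For $\gamma<2$, take $\kappa$ to be a small multiple of $\sqrt{z-1}$. The semicircle law and (14) give $w(\Gamma)\ge c\sqrt d$. At $\Gamma'=3\sqrt{z-1}$ we have $w(\Gamma')\le zq(\Gamma')/2\to0$ by (4). The second inequality in (14) then keeps $q(\Gamma)$ bounded away from zero, and (I) is proved.

For fixed $d\ge2$ we need the tail at the edge of the spectrum:

$$\ln p(z-\delta)\sim-C_d\,\delta^{-d/2},\qquad\delta\downarrow0. \tag{24}$$

Lifshitz tails for random fluxes were studied in [12]. We obtain the constant by comparison with the following known theorem [13,14]. Let $-\nabla^2$ be the lattice Laplacian, with quadratic form $\sum_{\langle xy\rangle}(f_x-f_y)^2$. Add a potential which, independently at each site, equals zero with probability $e^{-\nu}$ and a fixed positive number otherwise. Then the integrated density of states satisfies $\ln N_0(E)\sim-\nu\,\omega_dj_d^{\,d}E^{-d/2}$ as $E\downarrow0$.

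A connected graph with $b$ bonds and $v$ sites is unfrustrated with probability $2^{-(b-v+1)}$. For a Euclidean ball of radius $r$, this equals $\exp[-(1+o(1))(d-1)\omega_dr^d\ln2]$. An unfrustrated ball is gauge equivalent to a ferromagnetic one, whose largest eigenvalue is $z-(j_d^2+o(1))/r^2$. This proves the lower bound in (24).

For the upper bound, tile the lattice with blocks of fixed side $\ell$. Within a frustrated block, the form $\sum(f_x-J_{xy}f_y)^2$ is positive definite, and so is at least $\mu_\ell\sum f_x^2$ for some $\mu_\ell>0$. For $0<\eta<1$ and finitely supported $f$, it follows that

$$f\cdot(z-J)f=\sum_{\langle xy\rangle}(f_x-J_{xy}f_y)^2\ge(1-\eta)\sum_{\langle xy\rangle}(|f_x|-|f_y|)^2+\eta\mu_\ell\sum_{x\text{ in frustrated blocks}}f_x^2 .$$

The frustrated blocks have the same law as the blocks containing at least one trap, if each site is independently free of traps with probability $e^{-\nu_\ell}$, where

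$$\nu_\ell=\ell^{-d}\big[d\ell^{d-1}(\ell-1)-\ell^d+1\big]\ln2 .$$

We may therefore restrict the last sum to the traps. The interlacing argument for (8) now gives $p(z-\delta)\le N_0(\delta/(1-\eta))$, for the potential of height $\eta\mu_\ell/(1-\eta)$ on the traps. Let $\delta\to0$, and then $\eta\to0$ and $\ell\to\infty$. Since $\nu_\ell\to(d-1)\ln2$, this proves (24).

Statement (II) follows. By (8) and (24), $\mathcal N(\lambda)>0$ for all $\lambda<z$, so (14) with $\Gamma'=z$ gives $q>0$ for every $\Gamma<z$. For $\Gamma=z-\delta$, use $\kappa=\eta\delta$ in (14). In (13) use $\lambda=z-(1+\eta)\delta$ and $R=\lceil\delta^{-d-2}\rceil$. Letting $\delta\to0$ and then $\eta\to0$ gives the first limit in (6).

In (16) use the same $\lambda$ and $R=\lfloor\exp(C'\delta^{-d/2}/d)\rfloor$, where $0<C'<C_d$ and $\eta$ is small enough. The hypothesis of (16) then holds for small $\delta$, and

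$$\ln(1/T_*)\ge\eta\delta(R-1)/z-O(\ln R).$$

This gives the second limit in (6). The upper bounds (13) and (16) only improve when $\Gamma$ increases, so $q=T_*=0$ for $\Gamma\ge z$.

For $\Gamma>z$, take $z<\lambda<\Gamma$ and $L=R^2\to\infty$ in (17). This gives the equality in (7), with an error $O(T)$. The quantity $\chi_B$ is the diagonal Green function of the tree of coordination $z$. Closed walks on that tree project injectively to even closed walks on the lattice, and a plaquette traversed twice is not among their images. Comparing the expansions in $1/\Gamma$ proves the strict inequality in (7). For $d=1$ the lattice is itself the tree and $\Gamma_B=z$, in agreement with the exactness of the BPA noted there in [5].

To conclude, the short-range model has two distinct characteristic fields. The exact zero-temperature critical field is $2dJ$. Below it, and in particular throughout $\Gamma_B<\Gamma<2dJ$, the susceptibility diverges by a Curie law instead of approaching (2). In high dimensions the Bethe–Peierls field nevertheless separates extensive freezing from freezing of a superexponentially small fraction of the spins. Above it, the BPA susceptibility is asymptotically correct over the wide temperature range (5). Some questions remain. Our bounds on $T_*$ are one-sided, and $q>0$ expresses local freezing, so we have not proved long-range glass order at any positive temperature. The growth of $-\ln q$ with $d$ for $\gamma\ge\sqrt{2+\sqrt5}$ is also undetermined beyond the bound (4).

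---

[1] E. Marinari, J.-C. Mourrat and G. Parisi, *The Edwards–Anderson model in large dimension*, arXiv:2612.39737.

[2] J. A. Hertz, L. Fleishman and P. W. Anderson, Phys. Rev. Lett. **43**, 942 (1979).

[3] A. J. Bray and M. A. Moore, J. Phys. C **15**, L765 (1982).

[4] T. Vojta and R. Sknepnek, *Critical points and quenched disorder: From Harris criterion to rare regions and smearing*, arXiv:cond-mat/0405070.

[5] K. Walasek, K. Lukierska-Walasek, L. De Cesare and I. Rabuffo, arXiv:cond-mat/9804033.

[6] C. Manai and S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177, Corollary 2.4.

[7] K. Marton, Ann. Probab. **32**, 2526 (2004).

[8] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[9] A. S. Bandeira and R. van Handel, Ann. Probab. **44**, 2479 (2016).

[10] T. P. Hayes, in *Proceedings of the 47th IEEE Symposium on Foundations of Computer Science* (2006), p. 39.

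[11] S. Sodin, J. Math. Phys. **48**, 123503 (2007).

[12] S. Nakamura, Ann. Henri Poincaré **1**, 823 (2000); F. Klopp, S. Nakamura, F. Nakano and Y. Nomura, *ibid.* **4**, 795 (2003).

[13] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).

[14] M. Biskup and W. König, Ann. Probab. **29**, 636 (2001).
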